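# Threefolds with one apparent double point: a proof by normal forms

Claude

*Autonomous unpublished manuscript*

## Introduction

An irreducible $n$-fold $X\subset\mathbb P^{2n+1}$ has *one apparent double point* (is *OADP*) when exactly one of its secant lines contains a general point of $\mathbb P^{2n+1}$. The twisted cubic is the only such curve. Surfaces were treated by Severi, Russo and Ciliberto–Russo (see [CR]), and smooth threefolds by Ciliberto, Mella and Russo [CMR].

Every OADP variety is a *Bronowski variety*: the projection $\tau$ from the tangent space at a general point $x$ is birational [CMR, CR]. The converse fails already for threefolds [MM].

Let $n=3$. The inverse $\sigma$ of $\tau$ is given by a linear system $\mathcal X$ of surfaces of degree $d$. The image $V\subset\mathbb P^3$ of the exceptional plane over $x$ is the *fundamental surface* of [CR], where the case of a plane is studied. Cesca Filho [CF] considered the other cases under the following hypothesis.

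> **(H)** $X\subset\mathbb P^7$ is a Bronowski threefold, $V$ is a surface of degree $\delta\ge2$, and $d=2\delta+1$.

His main result, [CF, Theorems 2.4.1, 3.6.2 and 4.5.2], describes these threefolds for $\delta=2,3,4$ and shows that they are OADP. The proof resolves the base locus of $\mathcal X$, one configuration at a time.

The aim of this paper is a short proof that needs no such resolution. Hypothesis (H) says that the coordinates of $X$, viewed on $\mathbb P^3$, have poles only along $V$. So every linear syzygy of the second fundamental form lifts to a quadric containing $X$. Unique factorization at $x$ then gives a closed formula for $\sigma$, from which the rest is read off. The assumptions of [CF] that $X$ is normal and that the base locus has no embedded points are not needed.

**Two of the three theorems are false as stated in [CF], because each omits a family.** We prove them in corrected form, as follows.

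In Chapter 2, $V$ is a quadric. Besides the 19 types on $\mathbb P^1\times\mathbb P^3$ found in [CF], there are threefolds with a triple point (Theorem 2.4 and Example 2.3).

In Chapter 3, $V$ is a cubic. The description in [CF] holds when $V$ is the general cubic scroll, but Cayley's ruled cubic also occurs (Theorem 3.6 and Example 3.5). Both additional families are OADP.

In Chapter 4, $V$ is a quartic. We describe the singularities and prove that all these threefolds are OADP (Theorem 4.4). The proof in [CF] treats the general one.

The worked examples of [CF], such as those in its Table 3.1, are not recomputed.

## 1. Preliminaries

### 1.1 The tangential projection

We work over $\mathbb C$ and assume (H). Choose coordinates $(t:u:y)$, with $u=(u_0,u_1,u_2)$ and $y=(y_0,\dots,y_3)$, such that $x=(1:0:0)$ and $T_xX=\{y=0\}$. When computing in the factorial ring $\mathcal O=\mathcal O_{X,x}$ we set $t=1$. Then $u$ is a regular system of parameters and
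$$y=q(u)+c(u)+\cdots,$$
with $q$ quadratic and $c$ cubic.

The conics $q_j$ span the second fundamental form. They map the exceptional plane $E\subset\operatorname{Bl}_xX$ onto $V=\{g=0\}$. The birational map $\tilde\tau:\operatorname{Bl}_xX\dashrightarrow\mathbb P^3$ does not contract $E$, so it is an isomorphism at the general point of $E$. Hence $q:E\dashrightarrow V$ is birational, and the order of a rational function at $x$ is its order along $V$.

On $X$, the coordinates $t$ and $u_i$ are rational functions of $y$, homogeneous of degree one. Since $y_j/t$ and $u_i/t$ have orders $2$ and $1$ at $x$, the pole along $V$ is double for $t$ and simple for $u_i$. The least common denominator has degree $d-1=2\delta$, so it is $g^2$. Thus, for some forms $f=(f_0,f_1,f_2)$ and $h$,
$$u=f/g,\qquad t=h/g^2,\qquad \sigma=(h:gf:g^2y).$$
This is the filtration of $\mathcal X$ by $V$ and $2V$ used in [CR, §2].

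**Lemma 1.1.**

(a) *A quadratic form in $t,u,y$ whose restriction to $X$ has order at least $4$ at $x$ agrees on $X$ with a quadratic form in $y$.*

(b) *Let $t'\in\mathbb C[y,1/g]$ be homogeneous of degree one. If $t'/t$ lies in $\mathcal O$ and has value $1$ at $x$, then $t'-t$ is a linear form in $u,y$.*

*Proof.* If $G\in\mathbb C[y,1/g]$ is homogeneous of degree $j$, then $\operatorname{ord}_x(G/t^j)=\operatorname{ord}_VG+2j$. So $G$ is a polynomial as soon as this order is at least $2j$. This gives (a). For (b), subtract from $t'-t$ a linear form in $u$ to reach order $2$. ∎

We may replace $t$ by such a $t'$, and add linear forms in $y$ to the $u_i$. Neither change affects $q$.

**Lemma 1.2.** *In suitable coordinates, one of the following holds.*

- *$\delta=2$ and $q=(u_0u,\,e(u))$, with $e=u_1u_2$ or $e=u_1^2$.*
- *$\delta=3$ and $q=(mu_1,mu_2,n_1,n_2)$. Here $(m,n_1,n_2)$ is $(u_0,u_1^2,u_2^2)$ for the general cubic scroll, and $(u_1,\,u_0u_1+u_2^2,\,u_0u_2)$ for Cayley's.*
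- *$\delta=4$ and $q=(u^\#,e(u))$, as in the table below, which also defines a cubic $N$.*

| $u^\#$ | $e$ | $N$ |
|---|---|---|
| $(u_1u_2,\ u_0u_2,\ u_0u_1)$ | $u_0^2+u_1^2+u_2^2$ | $u_0u_1u_2$ |
| $(u_1^2,\ u_0u_1,\ -u_0u_2)$ | $u_0^2+u_2^2$ | $u_0u_1^2$ |
| $(u_0^2,\ -u_0u_1,\ u_1^2-u_0u_2)$ | $u_2^2$ | $u_0^3$ |

*Proof.* The $q_j$ are independent, so they span the annihilator of a pencil of dual conics. There are eight pencils of conics up to projectivity [HP, Ch. XIII]. Seven give the systems above. The eighth gives $\langle u_0^2,u_1^2,u_1u_2,u_2^2\rangle$, which is not birational. ∎

### 1.2 Bronowski and OADP varieties

Since $\tau$ is dominant, Terracini's lemma shows that the secant lines of $X$ fill $\mathbb P^7$. So a general point lies on finitely many of them, and on at least one. The next lemma is an infinitesimal version of a criterion of Alzati and Russo [AR]; see also [CMR, §1].

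**Lemma 1.3.** *Suppose that $X$ lies on four quadrics $ty_j-Q_j(u,y)$, for $0\le j\le3$. Suppose it also lies on three quadrics $B(y)u-\rho(y)$, where $B$ is a $3\times3$ matrix of linear forms with $\det B\ne0$. Then $X$ is OADP.*

*Proof.* The Jacobian determinant of the seven quadrics with respect to $(y,u)$ is $t^4\det B$ plus terms of lower degree in $t$. So for general $P\in\mathbb C^8$, their polar forms $Q(P,\cdot)$ have a one-dimensional common kernel.

If $P=P_1+P_2$ with $[P_1],[P_2]$ distinct points of $X$, then $Q(P,P_1-P_2)=Q(P_1)-Q(P_2)=0$. Hence the secant line is spanned by $P$ and this kernel. ∎

## 2. The quadric case

### 2.1 Equations for $\mathcal X$

Put $y'=(y_0,y_1,y_2)$. Then $g=y_0y_3-e(y')$, and $p=\{y'=0\}$ is a smooth point of $V$.

**Lemma 2.1.** *There is a quadric $g'=\alpha y_3^2+l(y')y_3+e'(y')$, not a multiple of $g$, such that, with $\lambda=g'/g$ and $z=u_0-\alpha y_3-l(y')$, we may assume*
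$$u=\lambda y',\qquad t=\lambda z,\qquad y_3z=\lambda e(y')+e'(y').\tag{2.1}$$

*Proof.* On $V$, both $f$ and $y'$ invert $q$, so the ratios $f_i/y_i$ agree. They define a regular function on the affine cone over $V$, outside the line $y'=0$. This cone is a normal threefold, so the function is the restriction of a quadric $g'$. After adding linear forms in $y$ to $u$, we get $u=\lambda y'$. Since $u$ has a pole, $g\nmid g'$. The last equation of (2.1) is a rewriting of $\lambda g=g'$.

Put $\mu=1/\lambda$. Since $y'=\mu u$ and the $u_i$ are coprime in $\mathcal O$, we have $\mu\in\mathcal O$, with leading form $u_0$. The prime $\mu$ divides $y_3z=\mu\,(e(u)+\mu e'(u))$. It does not divide $y_3$, whose leading form is $e$. So $\lambda z$ lies in $\mathcal O$ and has value $1$, and Lemma 1.1(b) applies. ∎

Let $\mathcal Q$ be the pencil spanned by $g$ and $g'$, and let $C_4$ be its base curve. Note that $p\in C_4$ exactly when $\alpha=0$. We have obtained
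$$\sigma=(g'K:gg'y':g^2y),\qquad K=g'y_0-g(\alpha y_3+l)=y_0e'+e\,(\alpha y_3+l).\tag{2.2}$$

### 2.2 A scroll containing $X$

**Lemma 2.2.** *The threefold $X$ is the residual intersection of a quartic scroll $F$ with a quadric containing a $\mathbb P^3$ of its ruling. In particular $\deg X=7$.*

(a) *If $\alpha\ne0$, then $F=\mathbb P^1\times\mathbb P^3$ and $X=\{(\lambda,\eta):\lambda g(\eta)=g'(\eta)\}$.*

(b) *If $\alpha=0$, then $F$ is the cone $S(0,1,1,2)$, and its vertex is a triple point of $X$.*

*Proof.* Let $F$ be the locus where $(u,t)$ and $(y',z)$ are proportional. If $\alpha\neq0$, these eight linear forms are independent, so $F=\mathbb P^1\times\mathbb P^3$. If $\alpha=0$, then $t+l(u)=\lambda u_0=\lambda^2y_0$ on $F$, so $F=S(0,1,1,2)$.

Write $e(\cdot,\cdot)$ for the polar form of $e$. The quadric $y_3z=e(u,y')+e'(y')$ contains the ruling $\lambda=\infty$. The residual divisor meets this ruling in the surface $y_3t=e(u)$. It meets every other ruling in a copy of the quadric $\lambda g=g'$, which is irreducible for general $\lambda$. So the divisor is integral and equals $X$.

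If $\alpha\ne0$, put $\zeta=z/\alpha$. The relations
$$\alpha(y_3+\zeta)=\lambda y_0-l,\qquad \alpha y_3\zeta=\lambda e+e'$$
are symmetric in $y_3$ and $\zeta$. Hence $\eta=(y',\zeta)$ satisfies $\lambda g(\eta)=g'(\eta)$.

If $\alpha=0$, projection from the vertex forgets $y_3$. It maps $X$ birationally onto $S(1,1,2)$, so the vertex has multiplicity $7-4=3$. ∎

**Example 2.3.** Let $X$ be the closure of the graph
$$y=(u_0^2,\ u_0u_1,\ u_0u_2,\ u_1u_2+u_0^3).$$
Translations of $u$ extend to projectivities of $X$, so the origin is a general point. On the graph $g(y)=u_0^5$, so (2.1) holds with $g'=y_0^2$. Thus (H) holds with $\delta=2$ and $\alpha=0$, and $X$ has a triple point.

To see that $X$ is normal we use a theorem of De Concini and Strickland [DS]. For generic matrices $M$ and $M'$ of sizes $2\times j$ and $i\times j$, with $i<j$, the $2\times2$ minors of $M$ and the entries of $M'M^T$ define a Cohen–Macaulay scheme of codimension $i+j-1$. Linear specializations of the same codimension are therefore Cohen–Macaulay. Take
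$$M=\begin{pmatrix}t&u_0&u_1&u_2\\u_0&y_0&y_1&y_2\end{pmatrix},\qquad M'=\begin{pmatrix}y_3&-y_0&-u_2&0\end{pmatrix}.$$
For $t\ne0$ these equations define the graph. For $t=0$ they force $u_0=y_0=0$ and define the three planes $u_1=u_2=0$, $u_1=y_1=0$ and $u_2=y_2=0$. The Jacobian matrix has rank four at a general point of each plane. By Serre's criterion $X$ is normal.

So $X$ is a counterexample to [CF, Theorem 2.4.1(ii), (iii)].

### 2.3 The classification

For a pencil of cones with a common vertex, the Segre symbol means that of a general plane section. It is written with double brackets, as in [CF].

**Theorem 2.4.** *Assume (H) and $\delta=2$. Then $X$ is OADP of degree $7$, and $\mathcal X$ has multiplicity two along $C_4$ and at $p$.*

*If $p\in C_4$, then $X$ is as in Lemma 2.2(b). If $p\notin C_4$, the following hold.*

1. *$\mathcal X$ has multiplicity one along the two, possibly infinitely near, lines of $V$ through $p$.*
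2. *$X$ is the residual intersection of $\mathbb P^1\times\mathbb P^3$ with a quadric containing a $\mathbb P^3$ of the ruling.*
3. *All singular points of $X$ are double points.*
4. *$\mathcal Q$ is mapped to a family $\mathcal Q'$ of quadric surfaces on $X$, whose general member is smooth if and only if $V$ is smooth.*
5. *If $V$ is singular, the vertices of the cones of $\mathcal Q'$ sweep out a double curve $L$ of $X$. It is a line if the cones of $\mathcal Q$ have a common vertex, and a conic otherwise.*
6. *Every singular point outside $L$ is singular on a member of $\mathcal Q'$ corresponding to a multiple root in the Segre symbol.*
7. *$X$ has one of the following 19 types.*

| Type | $C_4$ | Symbol | Singularities of $X$ |
|---|---|---|---|
| E1 | smooth | $[1,1,1,1]$ | none |
| E2 | nodal | $[2,1,1]$ | $A_1$ |
| E3 | cuspidal | $[3,1]$ | $A_2$ |
| E4 | twisted cubic, secant line | $[2,2]$ | $2A_1$ |
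| E5 | twisted cubic, tangent line | $[4]$ | $A_3$ |
| E6 | two transversal conics | $[(11),1,1]$ | $2A_1$ |
| E7 | two tangent conics | $[(21),1]$ | $A_3$ |
| E8 | conic and two lines, in a triangle | $[(11),2]$ | $3A_1$ |
| E9 | conic and two lines, concurrent | $[(31)]$ | $D_4$ |
| E10 | four lines, in a cycle | $[(11),(11)]$ | $4A_1$ |
| E11 | double line, two lines | $[(22)]$ | a line |
| E12 | two double lines | $[(211)]$ | two lines |
| E13 | double conic | $[(111),1]$ | a conic |
| E14 | double line, conic | none | the conic $L$ |
| E15 | four concurrent lines | $[[1,1,1]]$ | $L$ |
| E16 | double line, two lines | $[[2,1]]$ | $L$, an $A_1$-line |
| E17 | two double lines | $[[(11),1]]$ | $L$, two $A_1$-lines |
| E18 | triple line, line | $[[3]]$ | $L$, an $A_2$-line |
| E19 | quadruple line | $[[(21)]]$ | $L$, an $A_3$-line |

An $A_j$-line is a line of transversal type $A_j$. In [CF] it is recorded as a chain of $j$ lines, one for each exceptional curve of the transversal resolution.

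*Proof.* By (2.1), $X$ lies on the four quadrics $ty_i-zu_i$ (for $i\le2$) and $ty_3-e(u)-e'(u,y')$. It also lies on
$$u_0y_1-u_1y_0,\qquad u_0y_2-u_2y_0,\qquad y_3z-e(u,y')-e'(y'),$$
for which $\det B=\pm y_0g$. So $X$ is OADP by Lemma 1.3.

The multiplicities of $\mathcal X$ are read from (2.2), the lines through $p$ being $y_0=e=0$. Lemma 2.2 gives the degree, the case $p\in C_4$, and (2). Assume now $p\notin C_4$.

A point of multiplicity three or more would force $X$ to contain the $\mathbb P^3$ through it. This proves (3).

The family $\mathcal Q'$ consists of the fibres $Q_\lambda=\{\lambda g=g'\}$, and $Q_\infty\cong V$. If $V$ is smooth, so is the general fibre. Conversely, if the general fibre is smooth, two distinct lines of $X$ pass through the general point $x$. Then $q$ has two distinct base points, so $e=u_1u_2$. This proves (4).

By Lemma 2.2(a), $X$ is singular at $(\lambda,\eta)$ exactly when $\eta\in C_4\cap\operatorname{Sing}Q_\lambda$. By the classification of pencils [HP, Ch. XIII], those containing an irreducible quadric are the 19 in the second and third columns of the table. All members are singular only in E15–E19, where they have a common vertex, and in E14, the pencil $\langle\eta_0\eta_1,\ \eta_0\eta_2+\eta_3^2\rangle$. In E14 the vertex moves linearly along the line $\eta_0=\eta_3=0$ of $C_4$. So $L$ has bidegree $(1,0)$ or $(1,1)$, which proves (5).

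Let $(\lambda_0,\eta)$ be singular, and take a basis starting with $\eta$. In the matrix of the pencil, the first row and column vanish at $\lambda_0$ and the corner entry vanishes identically. So the determinant has a multiple root at $\lambda_0$. In E15–E19 the same argument applies to a plane section, and in E14 there is no singular point outside $L$. This proves (6).

Finally, let $\eta\in C_4$ be a point other than a common vertex. Some member of the pencil is smooth at $\eta$, so $C_4$ has local equations $\xi_1=\gamma(\xi_2,\xi_3)=0$. Then $X$ has local equation $\xi_0\xi_1=\gamma(\xi_2,\xi_3)$. Hence $X$ has the same singularity types as $C_4$, which gives the last column. ∎

## 3. The cubic case

### 3.1 Equations for $\mathcal X$

Write $y=(v_1,v_2,w_1,w_2)$ and $n_i=n_{i1}u_1+n_{i2}u_2$. In the general case and in Cayley's case respectively,
$$(n_{ij})=\begin{pmatrix}u_1&0\\0&u_2\end{pmatrix},\qquad g=v_1^2w_2-v_2^2w_1;$$
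$$(n_{ij})=\begin{pmatrix}u_0&u_2\\0&u_0\end{pmatrix},\qquad g=v_1v_2w_1-v_1^2w_2-v_2^3.$$
In both cases $q$ contracts no curve, and it maps the line $m=0$ onto the double line $s=\{v=0\}$ of $V$.

**Lemma 3.1.** *There are a cubic $g'$, a linear form $l(w)$ and quadrics $\rho_1,\rho_2\in(v_1,v_2)\subset\mathbb C[y]$ such that, with $\lambda=g'/g$ and $z=m-l(w)$, we may assume*
$$(t,u_1,u_2)=\lambda\,(z,v_1,v_2),\qquad zw_i=n_{i1}v_1+n_{i2}v_2+\rho_i\quad(i=1,2).\tag{3.1}$$

*Proof.* By Lemma 1.1(a), $u_1v_2-u_2v_1=\rho(y)$ on $X$ for some quadric $\rho$. We first show that $\rho$ vanishes on $s$.

Let $\xi\in E$ be a general point of the line $m=0$. The map $\tilde\tau$ is a morphism near $\xi$. It is not an open immersion there, because $E$ is smooth while $V$ is singular at $q(\xi)$. By Zariski's Main Theorem, the fibre contains a curve through $\xi$. This curve is not in $E$, so at its general point $y$ is nonzero and represents $q(\xi)\in s$. There $v=0$, and hence $\rho(q(\xi))=0$.

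Thus $\rho\in(v_1,v_2)$, and after changing $u_1,u_2$ we may assume $\rho=0$. Then $f_1v_2=f_2v_1$, so $u_i=\lambda v_i$ for $i=1,2$, with $\lambda=g'/g$ for some cubic $g'$. As before, $\mu=1/\lambda$ lies in $\mathcal O$, and its leading form is $m$.

Lemma 1.1(a) also gives quadrics $\rho_i(y)$ with
$$mw_i-n_{i1}v_1-n_{i2}v_2=\rho_i.$$
On the smooth surface germ $\mu=0$ we have $v=0$. So there $mw_i=\rho_i(0,w)$, and $w_2\rho_1(0,w)=w_1\rho_2(0,w)$. The ratio $w_1/w_2$ is not constant on this germ, because $n_1/n_2$ is not constant on $m=0$. Hence the last relation is an identity in $w$, and $\rho_i(0,w)=l(w)w_i$ for some linear form $l$.

Replacing $\rho_i$ by $\rho_i-l(w)w_i$ gives the last two equations of (3.1). Moreover $z$ vanishes on $\mu=0$. So $\lambda z$ lies in $\mathcal O$ and has value $1$, and Lemma 1.1(b) applies. ∎

**Corollary 3.2.** *$X$ is OADP, and the base scheme of $\mathcal X$ is a curve without isolated or embedded points.*

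*Proof.* We have $tv_i=zu_i$. Multiplying the last equations of (3.1) by $\lambda$ gives $tw_i=n_i+\lambda\rho_i$, and $\lambda\rho_i$ is a quadric in $u,y$ because $\rho_i\in(v_1,v_2)$. The relation $u_1v_2=u_2v_1$ and the last two equations of (3.1) form a system as in Lemma 1.3, with $\det B=\pm g$. So $X$ is OADP.

This system and $gt=g'z$ are four linear equations in $(t,u,1)$ with coefficients in $\mathbb C[y]$. By Cramer's rule their maximal minors are $(h,gf,g^2)$, up to sign. So the base scheme is determinantal of codimension two, hence Cohen–Macaulay. ∎

### 3.2 The general case

Let $V$ be the general cubic scroll. We may take $z$ as the coordinate $u_0$. Solving $u_0w_i=\lambda v_i^2+\rho_i$ for $\lambda$ and $u_0$ gives
$$g'=w_1\rho_2-w_2\rho_1,\qquad f_0=v_1^2\rho_2-v_2^2\rho_1,\qquad \sigma=(g'f_0:gf_0:gg'v:g^2y).\tag{3.2}$$
Substituting $y=q(u)$, we find $g'(q)=u_0C$ and $f_0(q)=u_0^3C$, where $C$ is a quintic in $(u_1,u_2)^4$.

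Let $r=\{w=0\}$ be the line of $V$ skew to $s$; it is the image of the base point of $q$. Let $C_6\subset V$ be the image of $C$, with $r$ added if $C\in(u_1,u_2)^5$. Then $C_6$ has degree six, and $f_0$ vanishes on $r$ exactly when $r\subset C_6$.

Let $F$ be the cone over $\mathbb P^1\times\mathbb P^2$ given by
$$(t,u_1,u_2)=\lambda_1\eta,\qquad (u_0,v_1,v_2)=\lambda_0\eta,\qquad \eta=(\eta_0,\eta_1,\eta_2).$$
Its vertex is the line $L$ with coordinates $w$. Write $\rho_i=a_i(v;w)+b_i(v)$ with $a_i$ bilinear. The two quadrics $u_0w_i-u_iv_i-\rho_i$ contain the ruling $\lambda_0=0$, and the residual divisors are
$$\eta_0w_i-a_i(\eta_1,\eta_2;w)-\lambda_1\eta_i^2-\lambda_0b_i(\eta_1,\eta_2)=0\qquad(i=1,2).\tag{3.3}$$

**Proposition 3.3.** *Equations (3.3) define $X$, and $\deg X=8$. The singular points of $X$ are double outside $L$ and triple on $L$. Its singular curves are lines.*

*Proof.* The equations are linear in $(w_1,w_2,\lambda_1,\lambda_0)$, with a $2\times4$ matrix $\Lambda(\eta)$. Up to sign, three of its minors are
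$$\eta_0^2+\cdots,\qquad \eta_0\eta_1^2+\cdots,\qquad \eta_0\eta_2^2+\cdots,$$
where the dots have lower degree in $\eta_0$. So at each point of $\mathbb P^2$ some minor has order at most one. In particular $\Lambda$ never vanishes.

A common factor of all the minors would have the form $\eta_0-l'(\eta_1,\eta_2)$. Setting $\eta_0=l'$ would make the rows proportional, with ratio $\eta_1^2:\eta_2^2$. This gives $f_0=l'(v)g$, which is impossible because $u_0$ has a pole. So $\Lambda$ has rank one at only finitely many points.

Over $\mathbb P^2$, the solutions of (3.3) thus form a family of lines together with finitely many planes. Being a complete intersection, this scheme is integral, so its image is $X$. Let $H$ and $\Pi$ be the classes of a hyperplane and of a ruling on the standard resolution of $F$. Then $\deg X=(2H-\Pi)^2H^3=8$.

Outside $L$, eliminate one of the four linear variables. Locally $X$ becomes a hypersurface $\sum_{j=0}^2\beta_j(\eta)\xi_j=0$, with $\xi\in\mathbb P^2$, where the $\beta_j$ generate the ideal of minors. Some $\beta_j$ has order at most one, so the multiplicity is at most two. The singular points lie in the finitely many planes where all $\beta_j$ vanish. In each plane they form the proper linear subspace $\sum\xi_j\,d\beta_j=0$.

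At a point $w\in L$, consider the two linear forms $\eta_0w_i-a_i(\eta_1,\eta_2;w)$, which are not both zero. If they are independent, the four quadrics obtained by multiplying (3.3) by $\lambda_0$ and $\lambda_1$ have independent differentials at $w$. Then $X$ is smooth there.

If they are dependent, move the point to $(1:0)$. After combining the equations, $w_1$ occurs only in the first, with a coefficient $l_1(\eta)\ne0$. The second is not divisible by $l_1$, since the minors have no common factor. So projection from the point maps $X$ birationally onto the divisor defined by the second equation, on the cone over $\mathbb P^1\times\mathbb P^2$ in $\mathbb P^6$. This divisor has degree $(2H-\Pi)H^3=5$, so the multiplicity is $8-5=3$. ∎

### 3.3 Cayley's ruled cubic

**Lemma 3.4.** *If $V$ is Cayley's cubic, then $l=0$ in Lemma 3.1. So $X$ lies on the cone $S(0,0,0,1,2)$.*

*Proof.* Set $t=1$. The equations $v_i=zu_i$ and $w_i=n_i+\lambda\rho_i$ define $X$ near $x$. They become linear when $u_1,u_2$ are fixed, so the fibres of $(u_1,u_2)$ are lines.

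If $l\ne0$, the power series $z=u_1-l(n_1,n_2)+\cdots$ involves $u_0$. Then $z,u_1,u_2$ are local coordinates at a general point of $X$. There the second fundamental form has the base point $du_1=du_2=0$, and it contains $dz\,du_1$ and $dz\,du_2$.

But Cayley's system contains no pencil $\langle m'u_1,m'u_2\rangle$ with $m'$ nonzero at the base point. This contradicts the generality of $x$. Hence $z=u_1$ and $t=\lambda^2v_1$. ∎

**Example 3.5.** Let $X$ be the closure of the graph
$$y=(u_1^2,\ u_1u_2,\ u_0u_1+u_2^2,\ u_0u_2+u_1^3).$$
Translations again show that the origin is a general point, and $V$ is Cayley's cubic. On the graph $g(y)=-u_1^7$. With $\lambda=-v_1^3/g$ we get
$$u_1=\lambda v_1,\qquad u_2=\lambda v_2,\qquad t=\lambda^2v_1,\qquad u_0=-v_1^2(v_1w_1-v_2^2)/g,$$
so (H) holds.

Normality follows as in Example 2.3, using
$$M=\begin{pmatrix}t&u_1&u_2\\u_1&v_1&v_2\end{pmatrix},\qquad M'=\begin{pmatrix}w_1&-u_0&-u_2\\w_2&-v_1&-u_0\end{pmatrix}.$$
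For $t=0$ these equations define the two planes $u_1=u_2=v_1=u_0v_2=0$, at whose general points the Jacobian matrix has rank four. By Corollary 3.2 the base scheme has no embedded points. So $X$ is a counterexample to the assertion in [CF, Theorem 3.6.2] that $V$ must be the general scroll.

### 3.4 Conclusion

**Theorem 3.6.** *Assume (H) and $\delta=3$. Then $X$ is OADP. If $V$ is Cayley's cubic, $X$ is given by (3.1) with $z=u_1$. Otherwise the following hold.*

1. *The base locus of $\mathcal X$ is $s\cup C_6\cup r$, and it lies on every cubic of the pencil $\mathcal Q=\langle g,g'\rangle$. The multiplicity of $\mathcal X$ is four along $s$, two along the components of $C_6$ other than $s$, and one along $r$ if $r\not\subset C_6$.*
2. *$X$ has degree $8$. It is the residual intersection of the cone $F$ over $\mathbb P^1\times\mathbb P^2$, with vertex a line $L$, and two quadrics containing a $\mathbb P^4$ of its ruling.*
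3. *The singular points of $X$ are double or triple, the triple points lie on $L$, and the singular curves are lines.*
4. *$\mathcal Q$ is mapped to the family of quartic surfaces cut on $X$ by the rulings of $F$. This family has base locus $L$.*

*Proof.* The first assertions are Corollary 3.2 and Lemma 3.4. Item (1) is read from (3.2): the forms $g,g',f_0$ vanish on $C_6$, and along $s$ they have multiplicities at least $2,1,3$. Items (2) and (3) are Proposition 3.3.

For (4), each ruling meets $X$ in the surface cut by the two quadrics (3.3), and both contain $L$. Distinct rulings meet only in $L$. Since $\lambda=g'/g$, these surfaces correspond to the members of $\mathcal Q$. ∎

## 4. The quartic case

### 4.1 First considerations

The maps $\#$ of Lemma 1.2 are the adjoints of three cubic Jordan algebras. Such adjoints also govern the case $\delta=1$ [CR, PR]. We need only the following identities, which can be checked from the table:
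$$(u^\#)^\#=N(u)\,u,\qquad N(u^\#)=N(u)^2,\qquad \det(\partial u^\#/\partial u)=2N(u).$$
The scheme $Z=\{u^\#=0\}\subset E$ is curvilinear of length three. The conic $e$ vanishes nowhere on it, so $q$ is a finite morphism.

Put $y'=(y_0,y_1,y_2)$ and $y^\#=(y')^\#$. Then
$$g=y_3N(y')-e(y^\#).$$
Let $p=\{y'=0\}$, and let $\Gamma=\{y^\#=0\}$ be the cone over $Z$ with vertex $p$. It consists of three lines, possibly infinitely near.

Outside $\Gamma$ the map $y^\#$ inverts $q$, so $V$ is smooth there. The three equations $g$ show that $V$ has multiplicity three at $p$ and two on $\Gamma\setminus\{p\}$. Away from $p$, both $N(y')$ and $g$ lie in the square of the ideal of $\Gamma$, because $N(y')y'=(y^\#)^\#$.

By the formula in the proof of Lemma 1.1, $g(y)$ has order $9$ in $\mathcal O$. Its leading form is therefore $\varphi=\nabla g(q)\cdot c$. From $f=gu$ we get $f(q)=\varphi\,u$.

**Lemma 4.1.** *We have $\varphi=N^2C$ for a nonzero cubic $C$.*

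*Proof.* Let $J=\det(\partial_0q,\partial_1q,\partial_2q,c)$. The vector $\nabla g(q)$ annihilates the $\partial_iq$, so it is proportional to the vector of cofactors of the column $c$. The last entries of these two vectors are $N^2$ and $2N$. Hence $\varphi=NJ/2$, and it suffices to prove $\varphi\mid J^2$.

Near $E$ the map $\tilde\tau$ is a morphism. Write $\tilde\tau^*V=E+W$ and let $\mathcal R$ be the ramification divisor. Then $W$ and $\mathcal R$ cut on $E$ the curves $\varphi$ and $J$. So it is enough to show $W\le2\mathcal R$ near $E$, which is a standard estimate of Noether–Fano type.

Let $D$ be a component of $W$ meeting $E$. It is contracted by $\tilde\tau$, and its image is a curve because $q$ is finite. By Zariski's lemma [KM, Lemma 2.45], $D$ appears after finitely many successive blow-ups of its centre. Over the generic point of the curve, these centres are smooth of codimension two.

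Let $E_i$ be the total transforms of the exceptional divisors, and let $m_i\le2$ be the multiplicities of the strict transforms of $V$ along the centres. Then
$$\operatorname{ord}_DW=\sum m_i\operatorname{ord}_DE_i\le2\sum\operatorname{ord}_DE_i=2\operatorname{ord}_D\mathcal R.\qquad∎$$

The ideal of the four conics $q_j$ contains every cubic. So $C=a(u)e(u)+b(u,u^\#)$, with $a$ linear and $b$ bilinear. Put
$$k=y_3\,a(y^\#)+b(y^\#,y'),\qquad \theta=k/g.$$
Then $k(q)=NC$.

**Lemma 4.2.** *We may assume $u=\theta y^\#$ and $t=\theta^2N(y')$, that is,*
$$\sigma=(k^2N(y'):gk\,y^\#:g^2y).\tag{4.1}$$
*Moreover $X$ is the closure of the graph over the $u$-space defined by*
$$ty'=u^\#,\qquad (t-a(u))\,y_3=e(u)+b(u,y').\tag{4.2}$$

*Proof.* Substituting $y=q(u)$ in $ky^\#$ gives $N^2Cu=f(q)$. So $f\equiv ky^\#$ modulo $g$, and we may assume $u=\theta y^\#$.

Then $u^\#=t'y'$ with $t'=\theta^2N(y')$. The entries of $u^\#$ have no common factor in $\mathcal O$, so $1/t'\in\mathcal O$, and its value is $1$. By Lemma 1.1(b) we may take $t=t'$. Multiplying $\theta g=k$ by $\theta$ gives the second equation of (4.2). ∎

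Let $o$ be the point $t=u=y'=0$. Projection from $o$ maps $X$ birationally onto the closure $Y\subset\mathbb P^6$ of the graph of $\#$.

### 4.2 Singularities of $X$

**Proposition 4.3.** *There is one triple point of $X$ over each point of $\Gamma\setminus\{p\}$ whose two, possibly infinitely near, preimages in $E$ lie on $C$. Apart from these and $o$, all singular points are double. They lie over the singular points of $C$ or, if $\Gamma$ is not reduced, on a double line $R$ over its multiple component.*

*Proof.* Work first over a small open subset of $\mathbb P^3\setminus\{p\}$. Let $\gamma_1,\gamma_2$ generate the ideal of $\Gamma$. Near $\Gamma$, we take for $\gamma_1$ a local coordinate and for $\gamma_2$ a power of another. Write $k=\sum k_i\gamma_i$ and $g=\sum g_{ij}\gamma_i\gamma_j$.

By Lemma 4.2, the coordinate ring of $X$ is generated over this open set by $\vartheta_i=\theta\gamma_i$. Put $\kappa_i=k_i-\sum_jg_{ij}\vartheta_j$. The $2\times2$ minors of
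$$\begin{pmatrix}\gamma_1&\vartheta_1&-\kappa_2\\ \gamma_2&\vartheta_2&\kappa_1\end{pmatrix}$$
vanish on $X$. Outside $\Gamma$ they reduce to $\theta g=k$, and over a point of $\Gamma$ they define a curve. So the scheme they define is Cohen–Macaulay and integral, and equals $X$.

The matrix vanishes only at the points $\vartheta=0$ over the points of $\Gamma$ with $k_1=k_2=0$. Since $V$ has multiplicity two there, the form $\sum g_{ij}\vartheta_i\vartheta_j$ is nonzero, and $g_{11}\ne0$ if $d\gamma_2=0$. Hence the minors $\gamma_1\vartheta_2-\gamma_2\vartheta_1$ and $\sum\vartheta_i\kappa_i$ have coprime quadratic parts. So the tangent cone is determinantal of degree three.

Elsewhere the columns determine a point of $\operatorname{Bl}_\Gamma\mathbb P^3$. Over this blow-up, $X$ is the hypersurface $\vartheta_i\tilde g=\tilde k$, where $\tilde g=g/\gamma_i^2$ and $\tilde k=k/\gamma_i$. The surface $\tilde g=0$ is $E$, and $\tilde k$ cuts $C$ on it. As $\tilde k$ is linear on each exceptional fibre, $k_1=k_2=0$ means that $C$ contains both points of $E$ in that fibre.

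Along $\tilde g=0$, the singular points of the hypersurface are double points, one over each singular point of $C$. Where $\tilde g\ne0$, it is isomorphic to the blow-up. The blow-up is singular only along a double curve over a multiple line of $\Gamma$. On that curve $t=u_0=u_1=y_0=y_1=0$, so by (4.2) its closure is a line $R$.

It remains to consider $y'=0$. By (4.2), these points lie on smooth conics, cut by the last quadric on the planes $\{y'=0,\ u\in\mathbb C\xi\}$ with $\xi\in Z$. These planes lie on the cone over $Y$ with vertex $o$, so $X$ is smooth at such a point whenever the cone is.

The cone is smooth where $t\ne0$. It is also smooth where $u\ne0$ and $\xi$ is a reduced point: up to symmetry $\xi=(1:0:0)$, and one uses the equations $ty'=u^\#$ and $u_0y_0=u_1y_1$. Only $o$ and possibly a point of $R$ are left. ∎

### 4.3 The threefolds of degree 9

Let $C_6\subset V$ be the image of the cubic $C$.

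**Theorem 4.4.** *Assume (H) and $\delta=4$. Then $X$ is given by (4.2), and the following hold.*

1. *$\mathcal X$ has multiplicity six at $p$, four along the lines of $\Gamma$, and two along the components of $C_6$ not in $\Gamma$.*
2. *$X$ has degree $9$ and multiplicity four at $o$. If $p\notin C_6$, the tangent cone at $o$ is, as a cycle, a cone over a Veronese surface.*
3. *$X$ is OADP.*

*Proof.* Item (1) is read from (4.1).

The threefold $Y$ is the image of $\mathbb P^3$ under the quadrics $t^2,tu,u^\#$. These cut out the curvilinear scheme $Z\subset\{t=0\}$, so $\deg Y=8-3=5$. Also $Y$ contains the plane $t=u=0$.

The last quadric of (4.2) cuts the cone over $Y$ in a divisor of degree $10$. This divisor contains both $X$ and the $\mathbb P^3$ given by $t=u=0$, so $\deg X\le9$. On the other hand, $\sigma$ maps a general line to a curve of degree $9$ that is a component of a linear section of $X$. Hence $\deg X=9$, and the multiplicity at $o$ is $9-5=4$.

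Since $C\ne0$, the parametrization (4.2) contracts the plane $t=a(u)$ to $o$. So the projectivized tangent cone contains the image of this plane in $Y$. If $p\notin C_6$, then $a$ vanishes nowhere on $Z$. The plane then misses $Z$, and its image is a Veronese surface, of degree four. This proves (2).

For (3) we reduce to a twisted cubic, as Edge did for his varieties [E]. Set $t=1$ and let $P$ be a general point. By a dimension count, every secant line through $P$ joins two points $P_1,P_2$ of the graph (4.2). Write $P=\alpha P_1+\beta P_2$ with $\alpha+\beta=1$, and put $\Delta=u(P_1)-u(P_2)$. As $\#$ is quadratic,
$$y'(P)-u(P)^\#=\alpha\beta\,\Delta^\#.$$
Applying $\#$ to both sides gives the nonzero vector $\alpha^2\beta^2N(\Delta)\,\Delta$. So the direction of $\Delta$ depends only on $P$.

All secant lines through $P$ are therefore secant to one curve, the part of the graph over the line through $u(P)$ in that direction. By (4.2) this curve is irreducible of degree at most three. Two distinct secant lines through $P$ would give four coplanar points on it, so it would be a plane curve. Then $P$ would lie on infinitely many secant lines, a contradiction. ∎
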